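\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numrmk}[prop]{Remark}
\newtheorem{numex}[prop]{Example}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}{\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathfrak k}
\newcommand{\M}{\mathcal M}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\Prin}{\mathrm{Prin}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}

\title{Equivalences of Momentum Map Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
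\maketitle

\begin{abstract}
Xu showed that Morita equivalent quasi-symplectic groupoids have equivalent categories of Hamiltonian spaces and the same intertwiner spaces. We prove the converse, and we study what the category remembers by itself. There are three results.

(1) Two quasi-symplectic groupoids are Morita equivalent if and only if some equivalence between their categories of Hamiltonian spaces preserves intertwiner spaces.

(2) Every equivalence between the abstract categories of proper Hamiltonian spaces is a locally constant rescaling of the forms followed by the functor of a Morita bimodule. The scale and the bimodule are unique. For proper groupoids this classifies all equivalences of momentum map theories.

(3) Statement (2) fails if non-proper actions are admitted. In fact, the abstract category of all Hamiltonian spaces does not determine the Morita class of the underlying Lie groupoid.
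\end{abstract}

\tableofcontents

\section{Introduction}

A momentum map may take its values in the dual of a Lie algebra, in a dual Poisson group, or in a Lie group \cite{AMM}. Xu \cite{Xu} showed that each of these theories is the theory of Hamiltonian spaces of a quasi-symplectic groupoid, called a twisted presymplectic groupoid in \cite{BCWZ}. His main theorem explains the known equivalences among them: a Morita bimodule between two quasi-symplectic groupoids induces an equivalence between their categories of Hamiltonian spaces, and this equivalence preserves intertwiner spaces. Mayrand \cite{May} has since extended the transfer along Morita equivalences to $1$-shifted coisotropic structures.

For rings, this is only one half of Morita theory. The other half says that every equivalence of module categories comes from a bimodule. In Poisson geometry the first half goes back to \cite{Xu91} (see also \cite{Lan}), and the literal analogue of the second is false. Multiplying a Poisson structure by $2$ does not change its category of representations, but it may change its Morita class \cite[Section 9.2]{BW1}. For this reason Bursztyn and Weinstein \cite[Section 5]{BW2} introduced refined versions of the representation category, which carry extra geometric structure and do determine the Morita class. This leaves the question of how much the plain category forgets.

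We show that, as long as the actions are proper, it forgets only the scale. Let $G$ and $H$ be arbitrary quasi-symplectic groupoids. Our main result, Theorem \ref{thm:main}, says the following. (i) Every equivalence from the category of proper Hamiltonian $G$-spaces to that of proper Hamiltonian $H$-spaces is obtained by multiplying all forms by a locally constant function and then applying a Morita bimodule. (ii) The function is unique, and natural isomorphisms between equivalences correspond bijectively to isomorphisms of bimodules. No continuity is required of the functor, and it need not be compatible with any other structure. If $G$ and $H$ are proper, as in the three theories above for compact groups, the theorem covers all Hamiltonian spaces.

The same statement holds for free and proper actions (Theorem \ref{thm:prin}). It yields the exact converse of Xu's theorem, with no properness hypothesis (Theorem \ref{thm:converse}). One would like to dispense with properness and intertwiner spaces simultaneously. Theorem \ref{thm:counter} shows that this is impossible.

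The proof recovers from the category, in turn, the topology of orbit spaces, the free orbits, the smooth structure, Hamiltonian flows, and intertwiner spaces. The use of the Bochner--Montgomery theorem to obtain smoothness is borrowed from the work of Takens, Filipkiewicz and Banyaga \cite{Tak, Fil, Ban} on isomorphisms between diffeomorphism groups. Banyaga's theorem, in which symplectic forms are also recovered up to a constant, is the model for Proposition \ref{prop:flows}.

We also need a local description of proper Hamiltonian spaces. When the groupoid itself is proper near the momentum value, such descriptions are due to Zung \cite{Zung} and Mol \cite{Mol}. In Section \ref{sec:local} we obtain one assuming only that the action is proper. Its first step is a smooth counterpart of the slice theorem of Alper--Hall--Rydh \cite{AHR}.

\section{Hamiltonian $G$-spaces}

This section contains the local theory that we need. Manifolds, including spaces of arrows, are Hausdorff and second countable. They may be empty and may have components of different dimensions; dimensions are taken at the points under consideration. We use repeatedly the Bochner--Montgomery theorem \cite[Section 5.2]{MZ}: \emph{a continuous action of a Lie group by smooth diffeomorphisms is smooth.}

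\subsection{Definitions and properties}

We follow the conventions of \cite{Xu}. Let $(G\toto G_0,\omega+\Omega)$ be a quasi-symplectic groupoid with Lie algebroid $A$ and anchor $a$. Define $\sigma:A\to T^*G_0$ by $\sigma(\xi)=\omega(\overrightarrow{\xi},\cdot)|_{TG_0}$. Thus $\omega$ is multiplicative and
$$d\Omega=0,\quad d\omega=s^*\Omega-t^*\Omega,\quad \dim G=2\dim G_0,\quad \ker a\cap\ker\sigma=0$$
(see \cite[Proposition 2.7]{Xu}). Let $J:X\to G_0$ be a left $G$-space, so that $gx$ is defined when $t(g)=J(x)$. A two-form $\omega_X$ is \emph{compatible} if $d\omega_X=J^*\Omega$ and the action map pulls $\omega_X$ back to $\omega+\omega_X$. The infinitesimal action then satisfies
\begin{equation}\label{eq:mom}
J_*\hat\xi=a(\xi),\qquad \iota_{\hat\xi}\,\omega_X=J^*\sigma(\xi).
\end{equation}
The space is \emph{Hamiltonian} if moreover
\begin{equation}\label{eq:nd}
\ker J_*\cap\ker\omega_X=0.
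\end{equation}
For any compatible form, the set of points where (\ref{eq:nd}) holds is open and invariant.

Condition (\ref{eq:nd}) is equivalent to Xu's condition $\ker\omega_X=\{\hat\xi\mid\sigma(\xi)=0\}$. One implication is \cite[Lemma 3.6]{Xu}. For the other, let $v\in\ker\omega_X$. By (\ref{eq:mom}), $(J_*v,0)$ is orthogonal to the maximal isotropic subbundle $(a,\sigma)(A)\subset TG_0\oplus T^*G_0$. Hence $J_*v=a(\xi)$ with $\sigma(\xi)=0$, and (\ref{eq:nd}) gives $v=\hat\xi$.

\begin{defn}
$\Ham(G)$ is the category of Hamiltonian $G$-spaces. Its morphisms are the smooth equivariant maps that preserve momentum maps and two-forms. A space is \emph{proper} if the action is proper, and \emph{principal} if the action is free and proper. These spaces form full subcategories $\Prop(G)\supset\Prin(G)$.
\end{defn}

We write $|X|=X/G$. By (\ref{eq:nd}) every morphism is an immersion. Its codimension is locally constant and invariant, and it is called \emph{\'etale} where the codimension is zero. Morphisms are injective on stabilizers. A morphism $f:X\to X'$ of principal spaces identifies $X$ with the pull-back of $X'$ along the immersion $|f|$.

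The $\omega_X$-orthogonal of $\ker J_*$ is the tangent space to the orbit \cite[Proposition 3.7]{Xu}. So $\omega_X$ maps $\ker J_*$ isomorphically onto the annihilator of that tangent space. This has two consequences. First, the corank of $J$ at $x$ is the dimension of the stabilizer of $x$. Second, each invariant smooth function $f$ determines a unique vector field $v_f$ with
$$J_*v_f=0,\qquad \iota_{v_f}\omega_X=df.$$
This field is invariant and preserves $\omega_X$. With $\{f,g\}=v_f(g)$ we have $[v_f,v_g]=v_{\{f,g\}}$. If $v_f$ is complete, its time-one map is an automorphism of $X$, denoted by $e(f)$.

If $X$ is principal, the bracket makes $|X|$ a Poisson manifold, and $v_f$ is complete as soon as its projection to $|X|$ is. Conversely, let $v$ be an invariant vector field preserving $J$ and $\omega_X$. Then $\iota_v\omega_X$ is closed, and it descends to $|X|$ by compatibility.

A \emph{scale} is an invariant, locally constant function $\lambda:G_0\to\R\setminus\{0\}$. Multiplying all forms by $\lambda$ gives a quasi-symplectic groupoid $\lambda G$ and an isomorphism $X\mapsto\lambda X$ from $\Ham(G)$ to $\Ham(\lambda G)$. Let $E$ be an equivalence bimodule between $\lambda G$ and a quasi-symplectic groupoid $H$, that is, a Morita bimodule which is a Hamiltonian $\lambda G\times\ol H$-space. By \cite[Theorem 4.19]{Xu} we obtain an equivalence
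$$F_{\lambda,E}:\Ham(G)\to\Ham(H),\qquad X\mapsto (E\times_{G_0}X)/G,$$
where the two-form is induced by $\lambda\omega_X-\omega_E$. The transformation groupoids of $X$ and $F_{\lambda,E}(X)$ are Morita equivalent. Hence $F_{\lambda,E}$ restricts to equivalences on proper spaces and on principal spaces.

\subsection{Principal spaces}

Let $Z$ be principal and $X$ Hamiltonian. By \cite[Theorem 3.21]{Xu} the intertwiner space
$$I(Z,X)=(Z\times_{G_0}X)/G,$$
with the form induced by $\omega_X-\omega_Z$, is a symplectic manifold. Its dimension is $\dim Z+\dim X-2\dim G_0$. Let $\rho:I(Z,X)\to|Z|$ be the projection. Morphisms $f:Z\to X$ correspond to isotropic sections of $\rho$, via $[z]\mapsto[z,f(z)]$.

\begin{lem}\label{lem:prin}
\begin{enumerate}
\item Every $m\in G_0$ lies in the momentum image of a principal space.
\item Let $Z$ be principal, $X$ Hamiltonian, and $J(z)=J(x)$. If $J$ is a submersion at $x$ and $\dim X\geq\dim Z$, there is a morphism from an invariant neighborhood of $z$ to $X$ which sends $z$ to $x$.
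\item Let $Z$ be principal and let $\alpha$ be a morphism from an invariant neighborhood of $z$ to $Z$ with $\alpha(z)=z$. On a smaller invariant neighborhood, $\alpha$ is joined to the inclusion by a smooth family of morphisms which are open embeddings and fix $z$.
\end{enumerate}
\end{lem}
\begin{pf}
(1) Let $B\subset G_0$ be a disc through $m$ complementary to the orbit, and choose $\beta$ with $d\beta=\Omega|_B$. On $Z=t^{-1}(B)$, with $J=s$, the form $\omega+t^*\beta$ is compatible. At the unit $m$ the map $J_*$ is onto, and its kernel consists of the $\hat\xi$ with $a(\xi)=0$. If such a vector lies in $\ker\omega_Z$, then $\sigma(\xi)=0$ by (\ref{eq:mom}), so $\xi=0$. Thus (\ref{eq:nd}) holds after shrinking $B$.

(2) and (3). Let $W$ be a subspace of half dimension in a symplectic vector space. Write the whole space as an orthogonal sum $W_1\oplus W_2\oplus(R\oplus R^*)$, with $R=W\cap W^\omega$ and $W=W_1\oplus R$. Then $\dim W_1=\dim W_2$. A complement of $W$ is the graph of a map
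$$\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}:W_2\oplus R^*\to W_1\oplus R.$$
The Lagrangian condition says that $A_{11}$ is anti-symplectic, and it determines $A_{21}$ and the skew part of $A_{22}$ from $A_{11}$ and $A_{12}$. So the Lagrangian complements form a nonempty connected manifold. It follows also that every subspace of at least half dimension has an isotropic complement.

In (2), $\rho$ is a submersion at $[z,x]$ and $\ker\rho_*$ has at least half dimension. An isotropic complement, viewed in a Darboux chart, gives the required section. In (3), dilation in a Darboux chart at $[z,z]$ deforms the two Lagrangian sections to their tangent spaces. These are joined by a path of Lagrangian complements.
\end{pf}

\subsection{Local structure of proper spaces}\label{sec:local}

We next show that a proper space is locally a reduction of a principal one.

\begin{prop}\label{prop:pres}
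Let $X$ be proper, and let $x\in X$ have stabilizer $K$. There exist a principal space $Z$ with a free action of $K$ by automorphisms, a ball $T$ about $0$ in an orthogonal representation of $K$, and an equivariant open embedding $(\nu,\mu):|Z|\to T\times\kk^*$ whose image contains $T\times\{0\}$, such that
\begin{enumerate}
\item $\zeta\in\kk$ acts on $Z$ by the vector field $v_{\langle\mu,\zeta\rangle}$;
\item if $Z_0=\{\mu=0\}\subset Z$, then $Z_0/K$ is isomorphic to an invariant neighborhood $U$ of $x$, and the orbit of $x$ corresponds to $0\in T$.
\end{enumerate}
\end{prop}
\begin{pf}
By the linearization theorem for proper groupoids \cite{Zung}, \cite[Theorem 1]{CS}, there is a slice $T$ through $x=0$ on which the transformation groupoid of $X$ restricts to that of an orthogonal action of $K$ on a ball. So there is a smooth map $c:K\times T\to G$ with
$$c(k,\tau)\tau=k\tau,\qquad c(kl,\tau)=c(k,l\tau)c(l,\tau),\qquad c(k,0)=k.$$
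The group $K$ acts freely on $Z_0=G\times_{G_0}T$ by
\begin{equation}\label{eq:K}
k(g,\tau)=(g\,c(k,\tau)^{-1},k\tau),
\end{equation}
and $(g,\tau)\mapsto g\tau$ identifies $Z_0/K$ with $U=G\cdot T$. Put $m=J(x)$.

\emph{Step 1: enlarging $T$.} Let $\M$ be the space of continuous maps $u:K\times K\to G$ satisfying $u(k,l)u(l,r)=u(k,r)$. Let $K$ act by $(ru)(k,l)=u(kr,lr)$, and put
$$j(u)=u(1,1)\in G_0,\qquad c(k,u)=u(k,1).$$
Then $t(c(k,u))=j(u)$, $s(c(k,u))=j(ku)$ and $c(kl,u)=c(k,lu)c(l,u)$. The formula $u_\tau(k,l)=c(k,\tau)c(l,\tau)^{-1}$ defines an equivariant map $T\to\M$, under which $j$ and $c$ pull back to $J$ and the original $c$. In particular $u_0$ is a fixed point.

An element $u$ is determined by $u(\cdot,1)$, which is an arbitrary continuous map from $K$ to a $t$-fiber sending $1$ to the unit. Since $K$ is compact, it has a neighborhood $W\times\Sigma$ in $G$, where $W$ is a neighborhood of $m$, the map $t$ is the projection, and the units are $W\times\{1\}$. So near $u_0$ the space $\M$ is the product of $W$ with the Banach manifold of continuous based maps $K\to\Sigma$. Here $j$ is the first projection, and $\tau\mapsto u_\tau$ is smooth.

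Embed $G$ in some $\R^d$ near $K$. Near $u_0$, the inclusion of $\M$ in $\mathbb F=C(K\times K,\R^d)$ is smooth. It has a smooth local left inverse, obtained by restricting to $K\times\{1\}$ and applying retractions. Thus $\M$ is a split submanifold of $\mathbb F$ near $u_0$. Now $K$ acts on $\mathbb F$ by a strongly continuous isometric representation. Averaging a bounded projection onto $\mathbb E=T_{u_0}\M$ therefore gives an equivariant one, say $\Pi$. Then $\Psi(u)=\Pi(u-u_0)$ is an equivariant chart of $\M$ at $u_0$.

The subspace $\mathbb E'=\{\delta\in\mathbb E\mid j_*\delta\in J_*T_xX\}$ is closed, of codimension $\dim K$. It is also invariant. Indeed, if $j_*\delta=J_*v$, then $(\delta(k,1),v)$ is tangent to $G\times_{G_0}X$ at $(k,x)$, and its image $v'\in T_xX$ under the action satisfies $J_*v'=j_*(k\delta)$. Let $C$ be an invariant complement of $\mathbb E'$. Map a small invariant ball $B\subset T\times C$ to $\M$ by
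$$(\tau,\gamma)\mapsto\Psi^{-1}(\Psi(u_\tau)+\gamma).$$
We replace $T$ by $T\cap B$, now and whenever we shrink $B$. Pulling back $j$ and $c$ to $B$, we obtain $Z=G\times_{G_0}B\supset Z_0$, with $J=s$ and $|Z|=B$. Formula (\ref{eq:K}) defines a continuous action of $K$ on $Z$ by $G$-equivariant diffeomorphisms. It is smooth by the Bochner--Montgomery theorem, and it is free after shrinking $B$.

\emph{Step 2: the two-form.} Since $B$ is a ball which retracts to $T$, there is a form $\beta$ with $d\beta=j^*\Omega$ and $\beta|_T=\omega_X|_T$. The form $\omega+\beta$ on $Z$ is compatible, and on $Z_0$ it is the pull-back of $\omega_X$. Its average $\omega_Z$ over $K$ has the same two properties.

Consider $z=(m,0)\in Z$. There $J_*$ maps $C$ isomorphically onto a complement of $J_*T_zZ_0=J_*T_xX$. So $J_*$ is onto and $\ker J_*\subset T_zZ_0$. A vector in $\ker J_*\cap\ker\omega_Z$ thus projects to $T_xX$, and its image vanishes by (\ref{eq:nd}). It is therefore tangent to the $K$-orbit, so it equals $\hat\xi$ for some $\xi$ with $a(\xi)=0$. By (\ref{eq:mom}) we get $\sigma(\xi)=0$, and $\xi=0$. Hence $Z$ is Hamiltonian after shrinking $B$.

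The forms $\iota_\zeta\omega_Z$ descend to closed forms on the ball $B$. Their primitives vanishing at $0$ define an equivariant map $\mu$ satisfying (1). It is a submersion because $K$ acts freely. It vanishes on $T$ because $\omega_Z|_{Z_0}$ is pulled back from $Z_0/K$. Let $\nu:B\to T$ be the projection. Since $\dim C=\dim K$, the map $(\nu,\mu)$ is an open embedding after a last shrinking of $B$.
\end{pf}

Let $V$ be a symplectic representation of $K$, with quadratic momentum map $\mu_V$. By reduction \cite[Theorem 3.18]{Xu},
$$N_V=\{(z,v)\in Z\times V\mid\mu(z)+\mu_V(v)=0\}/K$$
is a Hamiltonian $G$-space. It is proper since $K$ is compact, and it contains $U$ as the locus $v=0$. The stabilizer of $[z,v]$ is isomorphic to a closed subgroup of the stabilizer $K_v$.

\begin{prop}\label{prop:nbhd}
For every morphism $f$ from an invariant neighborhood of $x$ to a Hamiltonian space $X'$, there are a representation $V$ and an \'etale morphism from an invariant neighborhood of $x$ in $N_V$ to $X'$ which agrees with $f$ on $U$ near $x$.
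\end{prop}
\begin{pf}
The group $K$ acts on $I=I(Z,X')$ with momentum map $-\mu\circ\rho$. The morphism $f$ gives an equivariant isotropic section of $\rho$ over $T$ near $0$. By the equivariant isotropic embedding theorem (see \cite[Theorem 2.2]{SL}), the pair $(I,T)$ is equivariantly symplectomorphic near $0$ to $(T^*T\times V,T)$ for some $V$. Counting dimensions gives $\dim V=\dim X'-\dim X$. So the section extends to an equivariant germ $\gamma:T\times V\to I$ which pulls the symplectic form back to $\omega_V$.

The map $(\tau,v)\mapsto(\nu\rho\gamma(\tau,v),v)$ is an equivariant local diffeomorphism which fixes $T$ and preserves $\omega_V$. Composing with its inverse, we may assume that $\nu\rho\gamma(\tau,v)=\tau$. Also $-\mu\rho\gamma=\mu_V$, since both sides have the same differential and vanish at the origin. Hence $\rho\gamma(\nu(z),v)=[z]$ whenever $\mu(z)+\mu_V(v)=0$. For such $(z,v)$ define $\tilde f(z,v)\in X'$ by
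$$[z,\tilde f(z,v)]=\gamma(\nu(z),v).$$
This map is smooth, $G$-equivariant and $K$-invariant, and $\tilde f^*\omega_{X'}=\omega_Z+\omega_V$. It descends to a morphism extending $f$, which is \'etale because $\dim N_V=\dim X'$.
\end{pf}

\section{Equivalences of categories}

In this section $F$ is an arbitrary equivalence $\Prop(G)\to\Prop(H)$ or $\Prin(G)\to\Prin(H)$. We determine the geometric structures that it must preserve. The plane $\R^2$ carries the form $dq\wedge dp$.

\subsection{Orbit spaces}

If $X$ is proper, then $|X|$ is Hausdorff. Moreover, every closed invariant subset of $X$ is the zero set of an invariant smooth function, as one sees by averaging a nonnegative function (see \cite[Section 2]{CS}).

\begin{prop}\label{prop:top}
$F$ preserves \'etale morphisms and open embeddings. There are homeomorphisms $\varphi_X:|X|\to|FX|$, natural in $X$.
\end{prop}
\begin{pf}
A morphism into $X$ is an epimorphism if and only if its image is dense. Indeed, if the image is not dense, choose a nonzero invariant function $f$ vanishing on it. Then $x\mapsto(x,0,0)$ and $x\mapsto(x,f(x),0)$ are distinct morphisms $X\to X\times\R^2$ which agree on the image. The other implication is clear.

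We claim that $f:X\to X'$ is \'etale if and only if, for every epimorphism $w:W\to X'$, there are an epimorphism $u:W'\to X$ and a morphism $f':W'\to W$ with $fu=wf'$.

If $f$ is \'etale, take $W'=X\times_{X'}W$. It is \'etale over $W$, so it is an object of our category. Its image in $X$ is dense because $f$ is open. If $f$ is not \'etale, choose a compact set $D\subset X$, with nonempty interior, on which the codimension is positive. The set $G\cdot f(D)$ is closed because $|X'|$ is Hausdorff, and it has measure zero by Sard's theorem. The inclusion $w$ of its complement is thus an epimorphism. Any $u$ with $fu=wf'$ misses $D$, so it is not an epimorphism. This proves the claim.

The open embeddings are the \'etale monomorphisms, as one sees from the two projections of $X\times_{X'}X$. Thus $F$ induces an isomorphism between the lattices of open subsets of $|X|$ and $|FX|$. Since these spaces are Hausdorff, it comes from a unique homeomorphism. Finally, $f^{-1}(U')$ is the largest invariant open set on which $f$ factors through $U'$. This gives naturality.
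\end{pf}

For an invariant open set $U\subset X$ we regard $FU$ as an open subset of $FX$. The open set of points of $X$ with trivial stabilizer is denoted by $X^\circ$.

\begin{prop}\label{prop:free}
An equivalence $F:\Prop(G)\to\Prop(H)$ satisfies $F(X^\circ)=(FX)^\circ$. In particular it restricts to an equivalence $\Prin(G)\to\Prin(H)$.
\end{prop}
\begin{pf}
Call $[x]\in|X|$ \emph{rigid} if there is a nowhere \'etale morphism $i:U\to N$, defined on an invariant neighborhood of $x$, such that every morphism from an invariant neighborhood of $x$ to $N$ sends $x$ into $i(U)$. By Proposition \ref{prop:top}, $\varphi_X$ and its inverse preserve rigidity. We show that $[x]$ is rigid exactly when the stabilizer $K$ of $x$ is nontrivial.

Let $K\neq1$. Take $N=N_V$, where $V$ is a nontrivial irreducible unitary representation. For $v\neq0$ the group $K_v$ is a proper closed subgroup of $K$, so the compact Lie group $K$ does not embed in it. Thus no morphism sends $x$ to $[z,v]$, and $[x]$ is rigid.

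Let $K=1$, and let $i:U\to N$ be nowhere \'etale. Let $N'\subset N$ be the open set where stabilizers are finite, that is, where $J$ is a submersion. It contains $i(x)$, and $J\circ i$ is a submersion on $i^{-1}(N')$. By Sard's theorem, $i(U)$ has measure zero in the fiber of $J|_{N'}$ through $i(x)$. Choose a point of this fiber near $i(x)$ and outside $i(U)$. By Lemma \ref{lem:prin} (2), some local morphism sends $x$ to it. So $[x]$ is not rigid.
\end{pf}

\subsection{Hamiltonian flows}

For the rest of this section all spaces are principal. Primes mark the Poisson structures, vector fields and flows on $H$-spaces. For $s\in\R^2$ let $i_s:X\to X\times\R^2$ be the morphism $x\mapsto(x,s)$.

\begin{lem}\label{lem:smooth}
Each $\varphi_X$ is a diffeomorphism.
\end{lem}
\begin{pf}
Put $N=F(X\times\R^2)$, and consider the homeomorphism
$$\psi=\varphi_{X\times\R^2}\circ(\varphi_X^{-1}\times\id):|FX|\times\R^2\to|N|.$$
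Applying $F$ to translations gives an action of $\R^2$ on $|N|$ by diffeomorphisms. It corresponds under $\psi$ to translation, so it is free and continuous, and hence smooth. Since $\psi(\cdot,0)=|Fi_0|$ is smooth, so is $\psi$.

At a point $(b,0)$ the map $\psi_*$ is injective on each of the two factors. The involution $F(\id\times(-1))$ acts on their images by $+1$ and $-1$ respectively. So $\psi_*$ is injective there, and by translation everywhere. Therefore $\psi$ is a diffeomorphism.

For $f\in C^\infty(|X|)$, apply $F$ to the morphism $x\mapsto(x,f(x),0)$. It induces a smooth map of orbit spaces, which by naturality is $b\mapsto\psi(b,f(\varphi_X^{-1}b),0)$. Hence $f\circ\varphi_X^{-1}$ is smooth. Thus $\varphi_X^{-1}$ is smooth, and by symmetry so is $\varphi_X$.
\end{pf}

We now identify $|FX|$ with $|X|$.

\begin{prop}\label{prop:flows}
There is a scale $\lambda$ on $G$ such that $F(e(f))=e'(\lambda f)$ for every principal $X$ and every $f\in C^\infty(|X|)$ for which $v_f$ is complete.
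\end{prop}
\begin{pf}
The manifold $|X|\times\R^2$ has two Poisson structures $\pi$ and $\pi'$, coming from $X\times\R^2$ and from $N=F(X\times\R^2)$. Clearly $\pi$ vanishes nowhere. The same is true of $\pi'$. Otherwise $v'_q$ would be tangent to the orbit at some point, and hence to the image of some $Fi_s$. Since $q$ is constant on this image, (\ref{eq:nd}) for $FX$ would give $v'_q=0$ at that point, contradicting $dq\neq0$.

For compactly supported $g$, the flow of $\pi^\sharp dg$ is induced by the automorphisms $F(e(tg))$ of $N$. So it preserves $\pi'$. Comparing this statement for $g$ and for $g^2$ gives $\pi^\sharp dg\wedge\pi'^\sharp dg=0$. Two linear maps of rank at least two, whose values on each vector are linearly dependent, are proportional. Hence $\pi=\lambda_X\pi'$ for a nowhere vanishing smooth function $\lambda_X$. This function is preserved by all the above flows. It is therefore a Casimir function, and in particular a function on $|X|$.

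It follows that $v_g$ and $v'_{\lambda_Xg}$ have the same projection. If $v_g$ is complete, we may thus write
$$F(e(g))=e'(\lambda_Xg)\,\theta_g,$$
where $\theta_g$ lies in the group $\mathcal K$ of automorphisms of $N$ acting trivially on $|N|$. Elements of $\mathcal K$ preserve all invariant functions, so they commute with all flows $e'(\cdot)$. They also commute with all $F(e(\cdot))$, because $\mathcal K$ is the image of the corresponding group for $X\times\R^2$. Hence the $\theta_g$ are central in $\mathcal K$, and they drop out of commutators:
\begin{equation}\label{eq:comm}
F\big([e(g_1),e(g_2)]\big)=[e'(\lambda_Xg_1),e'(\lambda_Xg_2)].
\end{equation}

Let $f\in C^\infty(|X|)$ with $v_f$ complete. Then $v_{fp}$ and $v_q$ are complete, and
$$\{fp,q\}=f,\qquad\{fp,f\}=\{q,f\}=0.$$
So the commutator of $e(fp)$ and $e(q)$, taken in a suitable order, is $e(f)$. The functions $\lambda_Xfp$, $\lambda_Xq$ and $\lambda_Xf$ satisfy the same relations for $\pi'$. Hence (\ref{eq:comm}) gives $F(e(f))=e'(\lambda_Xf)$ on $N$. Taking for $f$ a constant $t$, we find $e'(t\lambda_X)=\id$ for all $t$. Thus $d\lambda_X=0$.

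Since $e(tf)\,i_0=i_0\,e(tf)$, the flow of $v'_{\lambda_Xf}$ on $N$ preserves the submanifold $Fi_0(FX)$, and it restricts there to the image under $F$ of the flow on $X$. By uniqueness of Hamiltonian vector fields, $F(e(f))=e'(\lambda_Xf)$ on $FX$.

It remains to show that $\lambda_X(x)$ depends only on $J(x)$. By its definition, $\lambda_X$ is compatible with open embeddings. The formula just proved, applied to $X\times\R^2$, gives $\pi=\lambda_{X\times\R^2}\pi'$, so $\lambda_{X\times\R^2}=\lambda_X$. Now let $J(z)=J(x)$. Since $I(Z,X)$ is symplectic, $\dim Z$ and $\dim X$ have the same parity. We may therefore make them equal by adding factors $\R^2$. By Lemma \ref{lem:prin} (2), $z$ and $x$ then have isomorphic invariant neighborhoods. Together with Lemma \ref{lem:prin} (1), this shows that $\lambda_X=\lambda\circ J$ for a scale $\lambda$.
\end{pf}

\subsection{Intertwiner spaces}

Replacing $G$ by $\lambda G$, we assume in this subsection that $\lambda=1$.

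\begin{lem}\label{lem:key}
Let $f,g:Z\to X$ be morphisms with $f(z)=g(z)$. Then $Ff(y)=Fg(y)$ for every $y\in FZ$ lying over $[z]$.
\end{lem}
\begin{pf}
By Proposition \ref{prop:nbhd} with $K=1$, the maps $f$ and $g$ extend to open embeddings $\tilde f,\tilde g$ of an invariant neighborhood of $(z,0)$ in $Z\times\R^{2k}$. Consider $\alpha=\tilde g^{-1}\tilde f$. After a change of notation, it suffices to show that $F\alpha(y)=y$ for $\alpha$ as in Lemma \ref{lem:prin} (3).

Let $\alpha_t$, $0\leq t\leq1$, be a family from the inclusion to $\alpha$ as in that lemma, constant near both ends. Near $z$ it is generated by $v_{f_t}$, where $f_t$ and $df_t$ vanish at $b=[z]$. We may take $f_t$ to have compact support in $|Z|\times(0,1)$. On $Z\times\R^2$ consider the function $h=p+f_q$. The field $v_h$ is complete. Along its flow, $q$ increases at unit speed, the $Z$-component follows $v_{f_q}$, and $h$ is conserved. Therefore
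$$e(h)\circ i_0=e(p)\circ i_0\circ\alpha$$
on an invariant neighborhood of $z$. Applying $F$ gives
$$e'(h)\big(Fi_0(y)\big)=e'(p)\big(Fi_0(F\alpha(y))\big).$$
On the other hand, $dh=dp$ at every point of $\{b\}\times\R^2$, and the trajectory of $v'_p$ through $Fi_0(y)$ lies over this set. So it is also a trajectory of $v'_h$, and the left side equals $e'(p)(Fi_0(y))$. Since $Fi_0$ is injective, $F\alpha(y)=y$.
\end{pf}

\begin{prop}\label{prop:Phi}
There are symplectomorphisms $\Phi:I(Z,X)\to I(FZ,FX)$, natural in the principal spaces $Z$ and $X$. They commute with the projections to $|Z|$ and $|X|$, and with the products $[z',z]\cdot[z,x]=[z',x]$.
\end{prop}
\begin{pf}
Let $J(z)=J(x)$. By Lemma \ref{lem:prin} (2), there are a principal space $W$, a point $w\in W$, and morphisms $g:W\to Z$ and $f:W\to X$ with $g(w)=z$ and $f(w)=x$. Indeed, one can take for $W$ an open subset of whichever space has smaller dimension. Choose $y\in FW$ over $[w]$ and set
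$$\Phi[z,x]=[Fg(y),Ff(y)].$$
Given two choices of $(W,w)$, one maps locally to the other. Lemma \ref{lem:key} then shows that they give the same value. Naturality and compatibility with the projections are clear. For products, use a single $W$ for all three points. The same construction for a quasi-inverse of $F$ gives an inverse of $\Phi$.

Since $\Phi$ commutes with the anti-symplectic flip $[z,x]\mapsto[x,z]$, we may assume that $\dim Z\leq\dim X$. Choose a local morphism $f$ with $f(z)=x$. Let $h_1,\dots,h_r$ be compactly supported functions on $|X|$ which are coordinates near $[x]$. The $v_{h_k}$ form a basis of $\ker J_*$ at $x$. Hence
$$([z'],t)\mapsto[z',\,e(t_1h_1)\cdots e(t_rh_r)f(z')]$$
is a chart at $[z,x]$. By Proposition \ref{prop:flows}, $\Phi$ carries it to the chart built in the same way from $Ff$ and the $e'(t_kh_k)$. So $\Phi$ is a diffeomorphism.

The tangent space at $[z,x]$ is spanned by the tangent space of the isotropic section defined by $f$ and by the Hamiltonian vector fields of the $h_k$. The map $\Phi$ takes this section to an isotropic section, and it preserves the $h_k$ and their vector fields. Therefore it preserves the symplectic form.
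\end{pf}

\section{Morita equivalence}

We now construct the bimodule. We show that it induces the given functor, first on principal spaces and then on all proper ones.

\subsection{Principal Hamiltonian spaces}

\begin{them}\label{thm:prin}
Let $G$ and $H$ be quasi-symplectic groupoids.
\begin{enumerate}
\item Every equivalence $F:\Prin(G)\to\Prin(H)$ is naturally isomorphic to some $F_{\lambda,E}$.
\item If $F_{\lambda,E}$ and $F_{\lambda',E'}$ are isomorphic on $\Prin(G)$, then $\lambda=\lambda'$, and every natural isomorphism between them is induced by a unique isomorphism $E\to E'$ of Hamiltonian bimodules.
\end{enumerate}
\end{them}
\begin{pf}
(1) Replace $G$ by $\lambda G$, with $\lambda$ as in Proposition \ref{prop:flows}. Taking a countable disjoint union in Lemma \ref{lem:prin} (1), we find a principal space $Z$ with surjective momentum map. Then $I(Z,X)\to|X|$ is onto for every principal $X$. By Proposition \ref{prop:Phi}, so is $I(FZ,FX)\to|FX|$. Hence the momentum map of $FZ$ is surjective too.

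The gauge groupoid $\Gamma=I(Z,Z)\toto|Z|$ is a symplectic groupoid. The action $z\cdot[z,z']=z'$ makes $Z$ an equivalence bimodule between $G$ and $\Gamma$: compatibility is the definition of the form on $\Gamma$, and non-degeneracy follows from (\ref{eq:nd}). The functor of this bimodule is $I(Z,\cdot)$.

In the same way $FZ$ is an equivalence bimodule between $H$ and $I(FZ,FZ)$. By Proposition \ref{prop:Phi}, $\Phi$ identifies the latter symplectic groupoid with $\Gamma$. It also identifies $I(FZ,FX)$ with $I(Z,X)$ as Hamiltonian $\Gamma$-spaces, naturally in $X$. Hence $F\cong F_{1,E}$, where $E=Z\times_\Gamma\ol{FZ}$ is the composite bimodule \cite[Theorem 4.5]{Xu}.

(2) Let $\theta$ be a natural isomorphism. By naturality for open inclusions, $\theta_X$ commutes with the projections to $|X|$. So $\theta_X[u,x]=[\vartheta(u,x),x]$ for a unique smooth map $\vartheta:E\times_{G_0}X\to E'$. By naturality and Lemma \ref{lem:prin} (2), $\vartheta(u,x)$ does not depend on $(X,x)$. We obtain a diffeomorphism $\vartheta:E\to E'$, equivariant for both actions, with
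$$\lambda'\omega_X-\vartheta^*\omega_{E'}=\lambda\omega_X-\omega_E\quad\mbox{on }E\times_{G_0}X.$$
Replace $X$ by $X\times\R^2$ and restrict to the last factor. This gives $\lambda=\lambda'$, and then $\vartheta^*\omega_{E'}=\omega_E$.
\end{pf}

Following \cite{Xu}, we say that the intertwiner space $(X_1\times_{G_0}\ol{X_2})/G$ is \emph{defined} if the momentum maps are clean \cite[Definition 3.15]{Xu} and the diagonal action is free and proper. An equivalence $F$ \emph{preserves intertwiner spaces} if that of $(X_1,X_2)$ is defined exactly when that of $(FX_1,FX_2)$ is, and the two are symplectomorphic, naturally in such pairs.

\begin{them}\label{thm:converse}
Two quasi-symplectic groupoids $G$ and $H$ are Morita equivalent if and only if there is an equivalence $\Ham(G)\to\Ham(H)$ which preserves intertwiner spaces.
\end{them}
\begin{pf}
Necessity is \cite[Theorem 4.19]{Xu}. Conversely, let $F$ be such an equivalence. If $X$ is principal, the intertwiner space of $(X,X)$ is defined. The converse also holds, since $X$ is a closed invariant subset of $X\times_{G_0}X$. So $F$ restricts to an equivalence on principal spaces, where it is isomorphic to some $F_{\lambda,E}$.

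We thus obtain symplectomorphisms $I(Z,X)\to I(FZ,FX)\cong I(\lambda Z,\lambda X)$, natural in the principal spaces $Z$ and $X$. By naturality they commute with the projections to $|X|$. These projections are Poisson maps for $\pi$ and $\pi/\lambda$ respectively. Take $Z=X=X_1\times\R^2$ with $X_1$ any principal space. Then $\pi$ vanishes nowhere, so $\lambda=1$.
\end{pf}

\subsection{Proper Hamiltonian spaces}

In the next two lemmas, $F$ is a self-equivalence of $\Prop(G)$, and $\eta:\id\to F$ is a natural isomorphism defined on $\Prin(G)$. We wish to extend $\eta$. By naturality for open inclusions, $\eta$ covers $\varphi$. By Proposition \ref{prop:free}, it gives an isomorphism $X^\circ\to(FX)^\circ$ for every proper $X$. Call $X$ \emph{generically free} if $X^\circ$ is dense. In that case $FX$ is generically free too.

Let $x$ be a point of a proper space, with $K$, $Z$ and $U$ as in Proposition \ref{prop:pres}. Embed $K$ in $O(d)$, and let it act on the space $Q$ of real $d\times d$ matrices by left multiplication. Put $V=Q\oplus Q=T^*Q$, with coordinates $(q,p)$. We call $i:U\to N=N_V$ a \emph{standard embedding} at $x$. Since $\mu$ is a submersion, the level set defining $N$ maps openly to $V$. Vectors with trivial stabilizer are dense in $V$, so $N$ is generically free. For the same reason, so is $N_{V'\oplus V}$ for any $V'$.

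The group $SL_2(\R)$ acts on $V=Q\otimes\R^2$, commuting with $K$ and preserving $\mu_V$. It therefore acts by automorphisms on $N$, and through $F$ on $FN$. Let $g_t(q,p)=(e^{-t}q,e^tp)$ and $h=\frac12(|q|^2+|p|^2)$. Using $\varphi_N$, we regard $h$ also as a continuous function on $FN$.

\begin{lem}\label{lem:sl2}
The action of $SL_2(\R)$ on $FN$ and the function $h$ on $FN$ are smooth. The set $Y=\{h=0\}\subset FN$ is a submanifold of fixed points, and $Fi:FU\to Y$ is a diffeomorphism. In the directions normal to $Y$, the Hessian of $h$ is positive definite, and the linearized generator of $g_t$ has nonzero real eigenvalues.
\end{lem}
\begin{pf}
On $(FN)^\circ$ the action is smooth, being conjugate by $\eta$ to the action on $N^\circ$. Evaluation at a countable dense subset of $(FN)^\circ$ is a continuous injection of the Polish group $\mathrm{Homeo}(FN)$ into $(FN)^{\mathbb N}$. By the Lusin--Souslin theorem \cite[15.1]{Kec} it is a Borel isomorphism onto its image. So the homomorphism $SL_2(\R)\to\mathrm{Homeo}(FN)$ is Borel. Borel homomorphisms of Polish groups are continuous \cite[9.10]{Kec}. The action is therefore smooth by the Bochner--Montgomery theorem.

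Each $\zeta\in\mathfrak{sl}_2(\R)$ has a quadratic Hamiltonian $h_\zeta$ on $N$, which we transport to $FN$. The identity $h_{[\zeta,\zeta']}=\pm\omega_{FN}(\zeta,\zeta')$ holds on $(FN)^\circ$, and hence everywhere. Since $\mathfrak{sl}_2(\R)$ is spanned by brackets, all $h_\zeta$ are smooth. By density, $\zeta$ acts by $v_{h_\zeta}$. In particular $h$ is smooth and generates the action of $SO(2)$.

The critical set of $h$ is thus the fixed set of $SO(2)$. It is a submanifold, and $h$ is constant on each component. Since $h\geq0$, the set $Y$ is a union of such components. By naturality of $\varphi$, it is the image of $Fi$, so it is fixed by $SL_2(\R)$. The immersion $FU\to Y$ is a homeomorphism on orbit spaces, so it takes invariant open sets to open sets. By Sard's theorem it is \'etale. It is also injective: $Fi$ is a monomorphism, so the two projections of the proper Hamiltonian space $FU\times_YFU$ agree.

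Let $y\in Y$, and let $S$ be the linearization of $v_h$ at $y$. Then $\ker S=T_yY$ and $J_*S=0$. The Hessian of $h$ is $\omega_{FN}(S\,\cdot,\cdot)$, and by (\ref{eq:nd}) its kernel is $T_yY$. Finally, in a finite-dimensional representation of $SL_2(\R)$ the generator of $g_t$ is diagonalizable over $\R$, and its kernel has the same dimension as that of the generator of $SO(2)$. This proves the last assertion.
\end{pf}

We need the stable manifold theorem in the following form \cite[Theorem 9.1]{Fen}. Let $Y$ be a submanifold of zeros of a smooth vector field whose linearization has no imaginary eigenvalue normal to $Y$. Let $y_0\in Y$ and $r<\infty$. Then the points whose forward trajectories stay sufficiently close to $y_0$ lie in a $C^r$ submanifold, on which the limit as $t\to\infty$ is a $C^r$ map to $Y$.

\begin{lem}\label{lem:generic}
The isomorphism $\eta$ extends uniquely to a natural isomorphism on the full subcategory of generically free spaces.
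\end{lem}
\begin{pf}
Let $X$ be generically free, and let $i:U\to N$ be a standard embedding at $x\in X$. Choose a local section $x'\mapsto z(x')$ of $Z_0\to U$ near $x$, and an invertible $q_0\in Q$. Put
$$n(x')=[z(x'),(q_0,0)]\in N^\circ,\qquad w(x')=\eta(n(x'))\in FN.$$
Then $g_tn(x')\to i(x')$ as $t\to\infty$, and $h(g_tw(x'))=\frac12e^{-2t}|q_0|^2$.

By Lemma \ref{lem:sl2}, in a chart about any $y\in Y$ the generator of $g_t$ has length at most $C\sqrt h$. Consider a trajectory which starts very close to $y$ and along which $h$ is proportional to $e^{-2t}$. Its length is then very small, so it stays close to $y$ and converges to a point of $Y$.

Choose $y$ over $\varphi_N[i(x)]$. The orbit of $g_tw(x)$ tends to $[y]$ in $|FN|$. So for large $t$ some translate of $g_tw(x)$ by an arrow of $G$ is as close to $y$ as we wish, and the trajectory of this translate converges. The flow preserves $J$ and commutes with $G$. Hence $g_tw(x)$ itself converges to some $y_0\in Y$. For $t$ large and $x'$ near $x$, the same estimate shows that the forward trajectory of $g_tw(x')$ stays close to $y_0$. The argument applies at every point of the domain of $w$. By the stable manifold theorem,
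$$x'\mapsto(Fi)^{-1}\Big(\lim_{t\to\infty}g_tw(x')\Big)$$
is a smooth map. For $x'\in X^\circ$ the limit is $\eta(i(x'))=Fi(\eta(x'))$. So $\eta|_{X^\circ}$ extends to a smooth map $\eta_X:X\to FX$.

By density, $\eta_X$ is an \'etale morphism covering $\varphi_X$. In particular it is onto. It is injective because it is open and is injective over the dense set $(FX)^\circ$.

It remains to check naturality for $f:X\to X'$. By density we may assume that $X$ is principal. By Proposition \ref{prop:nbhd}, $f$ is then locally a morphism of principal spaces followed by an \'etale morphism. For an \'etale morphism, naturality holds on the preimage of $(X')^\circ$, which is dense.
\end{pf}

We can now prove our main theorem.

\begin{them}\label{thm:main}
Let $G$ and $H$ be quasi-symplectic groupoids.
\begin{enumerate}
\item Every equivalence of categories $F:\Prop(G)\to\Prop(H)$ is naturally isomorphic to $F_{\lambda,E}$, for a scale $\lambda$ and an equivalence bimodule $E$ between $\lambda G$ and $H$.
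\item The scale is determined by $F$. Natural isomorphisms $F_{\lambda,E}\to F_{\lambda,E'}$ correspond bijectively to isomorphisms $E\to E'$ of Hamiltonian bimodules.
\end{enumerate}
\end{them}
\begin{pf}
(1) By Proposition \ref{prop:free} and Theorem \ref{thm:prin}, $F$ is isomorphic to some $F_{\lambda,E}$ on principal spaces. After composing with a quasi-inverse of $F_{\lambda,E}$, we are in the situation of Lemma \ref{lem:generic}.

Let $X$ be proper, and let $i:U\to N$ be a standard embedding at $x\in X$. The isomorphism $\eta_N$ maps $i(U)$ onto $Y$. So $\eta^x=(Fi)^{-1}\circ\eta_N\circ i$ is an isomorphism $U\to FU$ covering $\varphi_U$. We claim that
\begin{equation}\label{eq:adm}
Ff\circ\eta^x=\eta_{N'}\circ f\quad\mbox{near }x,
\end{equation}
for every morphism $f$ from an invariant neighborhood of $x$ to a generically free space $N'$.

By Proposition \ref{prop:nbhd}, near $x$ we have $f=\tilde f\circ i'$. Here $i'$ is the inclusion into an invariant open set $O\subset N_{V'}$, and $\tilde f:O\to N'$ is \'etale. In particular $O$ is generically free. The inclusions $j':O\to N_{V'\oplus V}$ and $j:N\to N_{V'\oplus V}$ satisfy $j'i'=ji$. By Lemma \ref{lem:generic},
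$$Fj'\circ Fi'\circ\eta^x=Fj\circ\eta_N\circ i=\eta_{N_{V'\oplus V}}\circ j'\circ i'=Fj'\circ\eta_O\circ i'.$$
The map $Fj'$ is injective, since $\eta$ identifies it with $j'$. Hence $Fi'\circ\eta^x=\eta_O\circ i'$. Composing with $F\tilde f$ proves (\ref{eq:adm}).

For $x'\in U$, apply (\ref{eq:adm}) at $x'$ to $f=i$. Since $Fi$ is injective, $\eta^{x'}=\eta^x$ near $x'$. So the maps $\eta^x$ glue to an isomorphism $\eta_X:X\to FX$. Finally, let $g:X\to X'$ be a morphism, and let $i_1$ be a standard embedding at $g(x)$. By (\ref{eq:adm}), near $x$ we have
$$Fi_1\circ Fg\circ\eta_X=\eta\circ i_1\circ g=Fi_1\circ\eta_{X'}\circ g.$$
Cancelling $Fi_1$ proves naturality.

(2) By Theorem \ref{thm:prin} (2), it suffices to show that a natural isomorphism is determined by its restriction to principal spaces. On generically free spaces this follows by density. On arbitrary proper spaces it then follows by using standard embeddings.
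\end{pf}

Every action of a proper groupoid is proper. We therefore have the following

\begin{cor}\label{cor:proper}
Let $G$ and $H$ be proper quasi-symplectic groupoids. Then $\Ham(G)$ and $\Ham(H)$ are equivalent as abstract categories if and only if $H$ is Morita equivalent to $\lambda G$ for some scale $\lambda$. Isomorphism classes of equivalences correspond bijectively to pairs consisting of a scale and an isomorphism class of equivalence bimodules.
\end{cor}

\subsection{Examples}

We give two applications to ordinary momentum maps, and then show that properness is needed in Theorem \ref{thm:main}.

\begin{numex}
A connected Lie group $K$ is determined by the abstract category of its proper Hamiltonian spaces. Indeed, suppose that $L$ is connected and $\Prop(T^*K)\simeq\Prop(T^*L)$. Then $T^*K$ and $T^*L$ are Morita equivalent Lie groupoids, so they have the same isotropy groups. Each of $K$ and $L$ is thus isomorphic to a closed subgroup of the other, and $K\cong L$.
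\end{numex}

\begin{numex}
Let $K$ be compact, simple and simply connected. Bursztyn and Fernandes \cite{BF} proved that the Morita self-equivalences of $T^*K\toto\kk^*$, up to isomorphism, form the group $\mathrm{Out}(\kk)$. All scales are constant here. They are realized by the functors $(X,\omega_X,J)\mapsto(X,\lambda\omega_X,\lambda J)$, which commute with twisting by automorphisms of $K$. By Corollary \ref{cor:proper}, the group of isomorphism classes of self-equivalences of the category of Hamiltonian $K$-spaces is $\R^\times\times\mathrm{Out}(\kk)$.
\end{numex}

For the counterexample, choose a smooth $1$-periodic function $\ell:\R\setminus\Z\to(0,\infty)$ such that
$$\ell(c)=\sqrt{\log(1/|c|)}+\sin(c^{-3})\quad\mbox{for small }c\neq0.$$
Let $G_\ell\toto\R$ be the quotient of the bundle of groups $T^*\R\to\R$ by the subgroups $\ell(c)\Z$ for $c\notin\Z$ and $\{0\}$ for $c\in\Z$. Since $\ell$ tends to infinity at the integers, the union of these subgroups is a closed Lagrangian submanifold, \'etale over $\R$. So $G_\ell$ is a Hausdorff symplectic groupoid. A Hamiltonian $G_\ell$-space is a symplectic manifold with a function $J$ whose Hamiltonian flow $\psi_t$ is complete and satisfies
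\begin{equation}\label{eq:period}
\psi_{\ell(J(x))}(x)=x\quad\mbox{whenever }J(x)\notin\Z.
\end{equation}

\begin{lem}\label{lem:const}
If $x_0$ is a critical point of $J$ with $J(x_0)\in\Z$, then $J$ is constant near $x_0$.
\end{lem}
\begin{pf}
We may assume that $J(x_0)=0$. Work in a Darboux ball centered at $x_0=0$ on which the Hessian of $J$ has norm at most $L>0$. Suppose that $M=\max_{|x|\leq r}|J(x)|$ is positive for all small $r$. Note that $M\leq Lr^2/2$.

Each $x$ with $|x|\leq r$ lies in a closed ball of radius $\sqrt{M/L}$ contained in $\{|x|\leq r\}$. Taylor's formula bounds $|dJ|$ at the center of that ball by $\frac32\sqrt{LM}$. Hence $|dJ(x)|\leq3\sqrt{LM}$.

Suppose in addition that $|J(x)|\geq M/2$, and put $\tau=\ell(J(x))$. For small $r$ we have $e^{L\tau}\leq M^{-1/4}$. Inside the chart, the speed along a trajectory grows at most by the factor $e^{Lt}$. So up to time $\tau$ the trajectory of $x$ has length $O(M^{1/4})$. It therefore stays in the chart, and $\|d\psi_\tau(x)\|\leq M^{-1/4}$. Differentiating (\ref{eq:period}) gives $d\psi_\tau+\ell'(J)\,v\otimes dJ=\id$ at $x$, where $v$ generates the flow. Since $|v|=|dJ|$,
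$$|\ell'(J(x))|\,|dJ(x)|^2\leq2M^{-1/4}.$$

Take a radius ending at a point where $|J|=M$, and integrate the square root of this inequality over its last segment on which $|J|\geq M/2$. For one choice of sign we get
$$\int_{M/2}^M|\ell'(\pm c)|^{1/2}\,dc\leq\sqrt2\,r\,M^{-1/8}.$$
But $\ell'(c)=-3c^{-4}\cos(c^{-3})+O(1/|c|)$, so the left side is at least a positive constant times $1/M$. This is a contradiction as $r\to0$.
\end{pf}

\begin{them}\label{thm:counter}
Let $G'$ be the disjoint union of $G_\ell$ and the trivial groupoid over a point.
\begin{enumerate}
\item $\Ham(G_\ell)$ and $\Ham(G')$ are equivalent, although $G_\ell$ and $G'$ are not Morita equivalent even as Lie groupoids.
\item $\Ham(G_\ell)$ has a self-equivalence which is not isomorphic to any $F_{\lambda,E}$.
\end{enumerate}
\end{them}
\begin{pf}
For a Hamiltonian $G_\ell$-space $X$ and $k\in\Z$, let $X_k$ be the set of critical points of $J$ with value $k$. By Lemma \ref{lem:const} it is open and closed. The action on it is trivial, and any symplectic manifold can occur as $X_k$. The complement $X_*$ of the union of the $X_k$ is also open and closed. Morphisms are immersions which intertwine the flows, so they respect this decomposition. Hence
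$$\Ham(G_\ell)\simeq\mathcal D\times\prod_{k\in\Z}\Symp,$$
where $\mathcal D$ is the category of spaces with $X=X_*$, and $\Symp$ is the category of Hamiltonian spaces of the trivial groupoid.

It follows that $\Ham(G')\simeq\Ham(G_\ell)\times\Symp\simeq\Ham(G_\ell)$. The orbit space of $G_\ell$ is connected and that of $G'$ is not. This proves (1).

For (2), double the symplectic form on $X_0$ and leave the rest of $X$ unchanged. Points of $X_0$ have stabilizer $\R$, so this functor is the identity on principal spaces. If it were isomorphic to some $F_{\lambda,E}$, it would be isomorphic to the identity by Theorem \ref{thm:prin} (2). But it changes the area of a sphere with $J=0$.
\end{pf}

\begin{numrmk}
The groupoid $G_\ell$ is connected, but $G'$ is not. We do not know whether two connected non-proper groupoids with equivalent categories of all Hamiltonian spaces must be Morita equivalent up to scale. By Theorem \ref{thm:prin}, they are whenever some equivalence matches their principal spaces.
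\end{numrmk}

\end{document}
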